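\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cW}{\mathfrak{W}}
\newcommand{\cG}{\mathfrak{G}}
\newcommand{\cA}{\mathfrak{A}}
\newcommand{\cS}{\mathfrak{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
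\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\pro}{pro}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Finiteness theorems for locally finite modules]{Finiteness theorems
for modules locally finite over a subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Harish-Chandra's finiteness theorem from symmetric pairs to
arbitrary pairs $\fn\subset\fg$ of algebraic Lie algebras. We consider
$\fg$-modules with finite $\fn$-multiplicities and, for an arbitrary
Whittaker pair, modules with a finite dimensional space of Whittaker
vectors. In both cases we bound the number of simple modules which have a
given annihilator and lie in a given block for the action of $\fn$. For
semisimple $\fg$ and any subalgebra $\fn$ we deduce that the number of
simple objects in an indecomposable block is bounded in terms of $\fg$
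alone, and that each block is described by an algebra which is finite over
a power series ring. This confirms, for these categories, an expectation
of Batra and Mazorchuk. Finally, we extend Vogan's reduction by minimal
types to all reductive algebraic subalgebras, with no genericity assumption.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper is motivated by a question from \cite{BM}, where Batra and
Mazorchuk place weight modules, Harish-Chandra modules and Whittaker
modules in one framework, that of $\fg$-modules which are locally finite
over a subalgebra $\fn$. In \cite[Subsection~2.1]{BM} they ask for the
simple objects of the resulting categories. They also suggest that, under
suitable assumptions, these categories should split into blocks with
finitely many simple objects, each governed by a completed algebra.

For semisimple $\fg$ such finiteness is known in several important cases,
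for different reasons. For a symmetric subalgebra it is a theorem of
Harish-Chandra, see \cite{Vo2}; geometrically, it reflects the finiteness of
the number of orbits on the flag variety. For a Cartan subalgebra it follows
from the classification of Fernando and Mathieu (\cite{Fe,Ma}). For classical
Whittaker modules it is contained in \cite{Ko2,MD,MS}. For the Whittaker
pairs attached to nilpotent elements it is a theorem on finite dimensional
modules over finite $W$-algebras, see \cite{Lo}. Whittaker pairs with
nilpotent $\fg$ were studied by Benoist (\cite{Ben}).

Much less is known for a general subalgebra, which has infinitely many orbits
on the flag variety. Modules with finite multiplicities over an arbitrary
reductive subalgebra $\fk$ are the subject of the theory of generalized
Harish-Chandra modules (\cite{PSZ,PZ}). Penkov and Zuckerman classified the
simple ones whose minimal $\fk$-type is generic (\cite{PZ}), and Petukhov
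proved that all simple ones are holonomic, with finitely many possible
supports (\cite{Pe}). Related finiteness results for quantized Hamiltonian
reductions and algebras of invariants, which concern one $\fk$-type at a
time, can be found in \cite{ES,Ki}. As far as we know, the finiteness of the
number of simple modules in a block was open both for general $\fk$ and for
general Whittaker pairs.

We show that no assumption on $\fn$ is needed. Call a module admissible if it
has finite $\fn$-multiplicities or, in the case of a Whittaker pair, if its
Whittaker vectors span a finite dimensional space. Our main result
(Theorem~\ref{finite}) says that, for arbitrary algebraic $\fn\subset\fg$,
{\em each block in the sense of \cite{BM} contains a uniformly bounded number
of simple admissible modules with a given annihilator}. Here $\fg$ need not
be reductive. For semisimple $\fg$ and any $\fn$ we obtain
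(Theorem~\ref{blocks}) that {\em every indecomposable block of admissible
modules has at most $C(\fg)$ simple objects and is the category of finite
dimensional modules over an algebra which is finite over a power series ring}.

The proof is a count, similar to the inequality $\sum(\dim S)^2\le\dim A$ for
simple modules over a finite dimensional algebra $A$. We show that each
simple admissible module with annihilator $I$ uses up a fixed share of the
growth of $U(\fg)/I$. The idea of bounding a length by a rate of growth is
Bernstein's (\cite{Ber}). The comparison of the growth of a module with that
of its primitive quotient goes back to Joseph (\cite{Jo}) and Gabber (see
\cite[Chapter~9]{KL}).

The paper is organized as follows. Section~\ref{s2} contains definitions and
preliminary reductions. In Section~\ref{s3} we prove the growth estimate and
the finiteness theorem. In Section~\ref{s4} we describe blocks for semisimple
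$\fg$. In Section~\ref{s5} we show that every simple generalized
Harish-Chandra module comes from a unique module over a Levi subalgebra which
has a type in an explicit polytope. This extends the reduction of \cite{Vo1}
from symmetric pairs, and that of \cite{PZ} from generic types. We do not
list the modules to which the problem is reduced, and we do not compute the
algebras of the blocks. The examples in Section~\ref{s6} show that the
hypotheses of the finiteness theorem cannot be dropped.

\section{General setup}\label{s2}

\subsection{Categories of admissible modules}\label{s2.1}

All Lie algebras are complex and finite dimensional. Fix a Lie algebra $\fg$,
put $U=U(\fg)$ and let $U_j$, $j\ge0$, be the PBW filtration. Simple
$U$-modules have only scalar endomorphisms (\cite[Section~2.6]{Di}). We use
the density theorem in the following form: if $S_1,\dots,S_r$ are pairwise
nonisomorphic simple modules and $E_i\subset S_i$ are finite dimensional
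subspaces, then $U$ maps onto $\bigoplus_i\Hom_\C(E_i,S_i)$.

A subalgebra $\fa\subset\fg$ is called {\em algebraic} if $\ad_\fg(\fa)$ is
the Lie algebra of an algebraic subgroup of $\mathrm{GL}(\fg)$. Except in
Example~\ref{ex1}, {\em we assume that $\fg$ itself is algebraic}. This holds
for the Lie algebra of any linear algebraic group.

Let $\fn\subset\fg$ be a subalgebra. As in \cite{BM}, $\cW^\fg_\fn$ is the
category of $\fg$-modules which are locally finite over $\fn$. It is closed
under extensions (\cite[Proposition~1]{BM}). Its subcategory $\cG^\fg_\fn$
consists of modules of {\em finite type}, in which every simple finite
dimensional $\fn$-module has finite Jordan-H\"older multiplicity.

Link two simple finite dimensional $\fn$-modules $L$ and $L'$ if both occur in
one indecomposable finite dimensional module, or if $L'$ occurs in
$\fg/\fn\otimes L$. By \cite[Subsection~2.3]{BM}, the category $\cW^\fg_\fn$
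decomposes according to the classes of the generated equivalence relation.
We call the summands {\em $\fn$-blocks}.

In finite dimension, $(\fg,\fn)$ is a {\em Whittaker pair} exactly when
$\ad_\fg x$ is nilpotent for all $x\in\fn$. In this case $\fn$ is algebraic,
and the $\fn$-blocks are the categories $\cW^\fg_\fn(\lambda)$ of modules all
of whose $\fn$-composition factors are given by one character $\lambda$ of
$\fn$ (\cite[Subsection~3.3]{BM}).

We treat two situations in parallel.
\begin{itemize}
\item[(F)] The subalgebra $\fn$ is arbitrary, and $M$ is {\em admissible} if
$M\in\cG^\fg_\fn$.
\item[(W)] The pair $(\fg,\fn)$ is a Whittaker pair, and $M$ is
{\em admissible} if $M\in\cW^\fg_\fn$ and $\dim\soc_\fn(M)<\infty$.
\end{itemize}
In either situation $\cA^\fg_\fn$ denotes the category of admissible modules
of finite length. It is closed under subquotients and extensions. This is
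clear for (F) and follows from Lemma~\ref{artin} below for (W).

\subsection{Whittaker modules with finite dimensional socle}\label{s2.2}

Let $\fn$ be nilpotent and $X\in\cW^\fn_\fn(\lambda)$. For $x\in\fn$ set
$\bar x=x-\lambda(x)$. Let $X[l]$ be the space of vectors annihilated by all
products $\bar x_1\cdots\bar x_l$. Then $X[0]=0$, $X[1]=\soc_\fn(X)$ and
$X=\bigcup_l X[l]$. Set
\[
X^\diamond=\bigoplus_{l\ge0}X^\diamond_l,\qquad
X^\diamond_l=(X[l+1]/X[l])^*.
\]
As $\bar xX[l+1]\subset X[l]$, each $x\in\fn$ gives an operator
$\varphi\mapsto\varphi\bar x$ of degree one on $X^\diamond$. Let $R_X$ be the
algebra generated by these operators.

\begin{lemma}\label{artin}
If $\dim X[1]<\infty$, then all $X[l]$ are finite dimensional, $X^\diamond$
is a noetherian $R_X$-module and $X$ is an artinian $\fn$-module. Conversely,
if $X$ is artinian, then $\dim X[1]<\infty$.
\end{lemma}

\begin{proof}
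The map $X[l+2]/X[l+1]\to\Hom_\C(\fn,X[l+1]/X[l])$ is injective by definition.
Hence all $X[l]$ are finite dimensional and $X^\diamond$ is generated by
$X^\diamond_0$. An iterated commutator of the generators of $R_X$ is induced,
up to sign, by the corresponding commutator in $\fn$. Thus these generators
generate a finite dimensional nilpotent Lie algebra, and $R_X$ is noetherian.
Therefore so is $X^\diamond$.

For a submodule $Y\subset X$ we have $Y[l]=Y\cap X[l]$, so $Y^\diamond$ is a
quotient of $X^\diamond$. A strictly decreasing chain of submodules of $X$
gives a strictly increasing chain of kernels, and hence is finite. The
converse is obvious.
\end{proof}

\subsection{Reduction to a reductive subalgebra}\label{s2.3}

By a {\em reductive subalgebra} we always mean an algebraic subalgebra $\fk$
which acts semisimply on $\fg$. We then fix a Cartan subalgebra
$\ft\subset\fk$. It has a basis of elements with integral eigenvalues on
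$\fg$. By a {\em coset} we mean a coset in $\ft^*$ of the group generated by
the weights of $\ft$ in $\fg$. Simple finite dimensional $\fk$-modules are
called {\em $\fk$-types}, and a {\em $(\fg,\fk)$-module} is a $\fg$-module
which is a direct sum of $\fk$-types. Any simple module in $\cW^\fg_\fk$ is,
over $\fk$, a quotient of $U\otimes V$ for a $\fk$-type $V$. Hence it is a
$(\fg,\fk)$-module with weights in one coset.

The next statement is close to results of \cite{PSZ}.

\begin{proposition}\label{reduce}
In the situation {\rm (F)} there is a reductive subalgebra $\fk$ such that
$\cA^\fg_\fn\subset\cG^\fg_\fk$. Moreover:
\begin{enumerate}[(i)]
\item If $\fn$ is algebraic, one can choose $\fk\subset\fn$. Then the weights
of all modules in one $\fn$-block lie in one coset.
\item If $\fg$ is semisimple, one can choose $\fk$ in one of finitely many
conjugacy classes, which depend only on $\fg$.
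\end{enumerate}
\end{proposition}

\begin{proof}
First let $\fa\supset\fn$ be a subalgebra normalizing $\fn$. We claim that
$\cG^\fg_\fn\subset\cG^\fg_\fa$. Let $V$ be a finite dimensional
$\fn$-submodule of $M\in\cG^\fg_\fn$. As $\fn$ acts trivially on $\fa/\fn$,
all $\fn$-composition factors of $U(\fa)V$ occur in $V$. Hence
$\dim U(\fa)V<\infty$. Multiplicities over $\fa$ are bounded by those over
$\fn$, and the claim follows.

The algebraic hull of $\ad_\fg(\fn)$ lies in $\ad(\fg)$ and preserves $\fn$.
By the claim we may replace $\fn$ by the preimage of this hull, and so assume
that $\fn$ is algebraic. Let $\fk$ and $\fu$ be the preimages in $\fn$ of a
reductive Levi factor and of the unipotent radical of $\ad_\fg(\fn)$. Then
$\fn=\fk+\fu$ and $(\fg,\fu)$ is a Whittaker pair. Thus a simple module
$M\in\cG^\fg_\fn$ lies in $\cW^\fg_\fu(\psi)$ for some $\psi$. By Lie's
theorem the solvable ideal $\fu$ acts by scalars, hence by $\psi$, on each
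$\fn$-composition factor of $M$. So these factors remain simple over $\fk$,
and nonisomorphic ones remain nonisomorphic. This gives $M\in\cG^\fg_\fk$,
and the same follows for modules of finite length. Linked $\fn$-modules have
weights in the same coset, which proves (i).

Let $\fg$ be semisimple and $\mathfrak s=[\fk,\fk]$. The center of $\fk$ lies
in a Cartan subalgebra $\ft'$ of the centralizer of $\mathfrak s$. By the
claim we may replace $\fk$ by $\mathfrak s\oplus\ft'$, whose conjugacy class
is determined by that of $\mathfrak s$. There are finitely many conjugacy
classes of semisimple subalgebras (\cite{Ri}), and (ii) follows.
\end{proof}

\subsection{A lower bound for growth}\label{s2.4}

For a quotient $A$ of $U$ let $A_j$ be the image of $U_j$. The following is
Gabber's inequality. We recall its proof since we need a constant which does
not depend on the module.

\begin{lemma}\label{gabber}
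There is $b\in\mathbb N$, depending only on $\fg$, such that for any cyclic
module $M=Uv$ and $A=U/\Ann M$ we have $\dim A_j\le(\dim U_{bj}v)^2$ for all
$j$. The same holds for right modules.
\end{lemma}

\begin{proof}
As $\fg$ is algebraic, it has a basis $x_1,\dots,x_N$ such that each
$\ad x_i$ is nilpotent or is diagonalizable with integral eigenvalues. So for
some $a\in\mathbb N$ each $\ad x_i$ satisfies on $U_j$ a polynomial equation
of degree at most $aj+1$. By the PBW Theorem, for $u\in U_j$ the space
$Y=\ad(U)u$ equals $\ad(U_{Naj})u$, and hence lies in $UuU_{Naj}$.

If $uU_{Naj}v=0$, then $Yv=0$. The vectors annihilated by $Y$ form a
submodule, so $uM=0$. Thus $A_j$ embeds into
$\Hom_\C(U_{Naj}v,U_{(Na+1)j}v)$, and we take $b=Na+1$. For right modules
apply the principal antiautomorphism of $U$.
\end{proof}

\section{Simple modules with a fixed annihilator}\label{s3}

\subsection{The main estimate}\label{s3.1}

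By a {\em standard category} $\cS$ we mean one of the following:
\begin{itemize}
\item for a Whittaker pair $(\fg,\fn)$, the category of admissible modules of
finite length in some $\cW^\fg_\fn(\lambda)$;
\item for a reductive subalgebra $\fk$, the category of $(\fg,\fk)$-modules
of finite type and finite length with weights in a fixed coset.
\end{itemize}
A constant is called {\em uniform} if it depends only on $\fg$ in the first
case, and only on $(\fg,\fk)$ in the second.

Fix a primitive ideal $I$ and set $A=U/I$ and $d=\GK A\le\dim\fg$. For large
$j$ the function $\dim A_j$ is a polynomial of degree $d$. Call a simple module
{\em faithful} if its annihilator is $I$. By Lemma~\ref{gabber}, any nonzero
vector $v$ of a faithful simple module satisfies
\begin{equation}\label{gamma}
\dim U_jv\ \ge\ \gamma(j):=(\dim A_{\lfloor j/b\rfloor})^{1/2},
\end{equation}
and similarly for right modules. In each simple module $S$ fix a nonzero
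vector $v_S$.

\begin{theorem}\label{estimate}
There is a uniform constant $c$ with the following property. Let
$X_1,\dots,X_r\in\cS$ be annihilated by $I$. Assume that their tops
$M_1,\dots,M_r$ are simple, faithful and pairwise nonisomorphic, and set
$X=\bigoplus_i X_i$. Then there is $j_0$ such that for all $j$ we have
\begin{equation}\label{main}
\gamma(j)\sum_S[X:S]\dim U_jv_S\ \le\ \dim A_{cj+j_0},
\end{equation}
where $S$ runs through the isomorphism classes of simple modules.
\end{theorem}

The point is that $j_0$ may depend on $X$ while $c$ does not. The two cases
are proved in the next two subsections.

\subsection{The case of a Whittaker pair}\label{s3.2}

Choose a composition series $0=X^0\subset\dots\subset X^T=X$, and set
$S_t=X^t/X^{t-1}$. For $l\ge0$ and $0\le t\le T$ consider the left ideal
\[
J(l,t)=\{a\in A:\ aX[l]=0,\ aX[l+1]\subset X^t\}.
\]
We have $J(0,T)=A$ and $J(l,0)=J(l+1,T)$, so these ideals form one descending
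chain. For $t\ge1$ the action on $X[l+1]$ gives an embedding of left modules
\[
J(l,t)/J(l,t-1)\hookrightarrow\Hom_\C(X[l+1]/X[l],S_t)=S_t\otimes X^\diamond_l.
\]
As $S_t$ is simple, the image is $S_t\otimes N_{t,l}$ for a subspace
$N_{t,l}\subset X^\diamond_l$.

Since $J(l,t)\bar x\subset J(l+1,t)$ for $x\in\fn$, the space
$N_t=\bigoplus_lN_{t,l}$ is an $R_X$-submodule of $X^\diamond$. By
Lemma~\ref{artin} it has finitely many homogeneous generators. For each $t$
and each such generator $\varphi$ choose $a_\varphi\in J(\deg\varphi,t)$ with
image $v_{S_t}\otimes\varphi$. All these elements lie in some $A_{j_1}$. For
$u\in U_j$ the element $ua_\varphi\bar x_1\cdots\bar x_q$ has image
$uv_{S_t}\otimes\varphi\bar x_1\cdots\bar x_q$. Hence the image of
$J(l,t)\cap A_{j+j_1+l}$ contains $U_jv_{S_t}\otimes N_{t,l}$. We sum over
all $t$ and all $l<L$. With $Q_L=A/J(L,T)$ this gives
\begin{equation}\label{wh}
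\dim A_{j+j_1+L}\ \ge\ \sum_S[Q_L:S]\dim U_jv_S.
\end{equation}

It remains to show that $Q_L$ is large. Let $p=\dim\fg$. Any product of $p$
operators from $\ad_\fg(\fn)$ is zero, so $\fg X[l]\subset X[l+p]$ by the
Leibniz rule. Choose $w_i\in X_i$ with nonzero image in $M_i$, and $l_0$ such
that all $w_i\in X[l_0]$. Put $L=pj+l_0$ and $s=\lceil\gamma(j)\rceil$. By
\eqref{gamma}, the space $U_jw_i\subset X[L]$ contains $s$ vectors whose
images in $M_i$ are linearly independent. The action on all these vectors
defines a homomorphism
\[
Q_L\longrightarrow\bigoplus_iX_i^{\oplus s}=X^{\oplus s}.
\]
By the density theorem it is surjective onto the top
$\bigoplus_iM_i^{\oplus s}$, and hence it is surjective. Thus
$[Q_L:S]\ge\gamma(j)[X:S]$, and \eqref{wh} gives \eqref{main} with $c=p+1$.
\qed

\subsection{The case of a reductive subalgebra}\label{s3.3}

Let $V_0$ be a finite sum of $\fk$-types of $X$ which includes a type from
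every composition factor of $X$. Set $D=\C\oplus\fg\oplus\fg^*$. Let $e_j$ be
the projection of $X$ onto the sum of the isotypic components whose types
occur in $D^{\otimes j}\otimes V_0$, and write $e=e_0$. These operators have
finite rank and preserve all submodules. For $u\in U_j$ we have
\begin{equation}\label{band}
ue_i=e_{i+j}ue_i,\qquad e_iu=e_iue_{i+j}.
\end{equation}

\begin{lemma}\label{interp}
There are a uniform constant $c_1$, a number $j_1$ and elements
$z_j\in U(\fk)\cap U_{c_1j+j_1}$ such that $z_je_j=e$ for all $j$.
\end{lemma}

\begin{proof}
Take a basis of $\fk$ which consists of root vectors and of elements of $\ft$
with integral eigenvalues on $\fg$. On $Y=D^{\otimes j}\otimes V_0$ each basis
element satisfies a polynomial equation of degree at most $aj+a'$, where $a$
is uniform. For a root vector this is the usual bound on the order of
nilpotency. An element of $\ft$ from our basis is diagonalizable on $Y$, and
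its eigenvalues are congruent modulo $\Z$ since the weights of $V_0$ lie in
one coset. Their differences are bounded linearly in $j$, with a uniform slope.

By the PBW Theorem, the image of $U(\fk)$ in $\End_\C(Y)$ is thus spanned by
elements of degree at most $(aj+a')\dim\fk$. As $Y$ is semisimple, this image
contains the projection onto the isotypic components whose types occur in $V_0$.
\end{proof}

Let $B_j\subset\End_\C(X)$ be the span of all $ueu'$ with $u,u'\in U_j$. By
\eqref{band} we have $ueu'=ueu'e_j=uz_{2j}u'e_j$. Therefore
\begin{equation}\label{upper}
\dim B_j\le\dim A_{(2c_1+2)j+j_1}.
\end{equation}

Let $X^\vee$ be the right module of linear functions which vanish on almost
all isotypic components of $X$. On modules of finite type this duality is
exact and involutive, and it preserves annihilators. The union
$B=\bigcup_jB_j$ is a subbimodule of $X\otimes X^\vee$. Hence it has finite
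length, and its composition factors have the form $S\otimes S'^{\vee}$ for
composition factors $S,S'$ of $X$. Let $n(S,S')$ be their multiplicities.
We claim that
\begin{equation}\label{cartan}
n(S,M_i)\ge[X_i:S].
\end{equation}

By \eqref{band} and Lemma~\ref{interp}, the space $eUe\subset\End_\C(eX)$ is a
finite dimensional algebra. By the density theorem it maps onto
$\bigoplus_S\End_\C(eS)$, where $S$ runs through the distinct composition
factors of $X$. Lift an idempotent of rank one in $\End_\C(eS)$ to an
idempotent $\varepsilon_S\in eUe$. Then $\varepsilon_S$ has rank one on $S$
and annihilates the other composition factors, so
\[
n(S,M_i)=\dim\varepsilon_SB\varepsilon_{M_i},\qquad
[X_i:S]=\dim\varepsilon_SX_i.
\]
Choose $w\in\varepsilon_{M_i}X_i$ with nonzero image in $M_i$. Then
$X_i=Uw=Bw$, so $\varepsilon_SB\varepsilon_{M_i}w=\varepsilon_SX_i$. This
proves \eqref{cartan}.

Finally, in each step of a composition series of $B$ choose an element which
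maps to a nonzero tensor of the form $v_S\otimes\varphi$. All these elements
lie in some $B_{j_2}$. Multiply them by $U_j$ on both sides, and apply
\eqref{gamma} to the right modules $M_i^\vee$. We get
\begin{align*}
\dim B_{j+j_2}&\ge\gamma(j)\sum_S\sum_in(S,M_i)\dim U_jv_S\\
&\ge\gamma(j)\sum_S[X:S]\dim U_jv_S.
\end{align*}
Together with \eqref{upper} this gives \eqref{main} with $c=2c_1+2$, and
completes the proof of Theorem~\ref{estimate}.\qed

\subsection{The finiteness theorem}\label{s3.4}

\begin{corollary}\label{count}
In Theorem~\ref{estimate}, the module $X$ has at most $C=(bc)^{\dim\fg}$
faithful composition factors, counted with multiplicities. In particular,
$\cS$ contains at most $C$ simple modules with annihilator $I$.
\end{corollary}

\begin{proof}
If $\ell$ is the number of these factors, then \eqref{gamma} and \eqref{main}
give $\ell\dim A_{\lfloor j/b\rfloor}\le\dim A_{cj+j_0}$. Letting
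$j\to\infty$ we obtain $\ell\le(bc)^d$. For the second claim take $X_i=M_i$.
\end{proof}\begin{theorem}\label{finite}
Let $\fg$ be an algebraic Lie algebra and $\fn$ be a subalgebra. In each of
the situations {\rm (F)} and {\rm (W)} the following holds.
\begin{enumerate}[(i)]
\item If $\fn$ is algebraic, there is a constant $C=C(\fg,\fn)$ such that
every $\fn$-block contains, up to isomorphism, at most $C$ simple admissible
modules with any given annihilator.
\item Every simple admissible module $M$ satisfies
\[
\GK M=\tfrac12\GK\,(U/\Ann M).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For algebraic $\fn$, the simple admissible modules of an $\fn$-block lie in
one standard category. For (F) this is Proposition~\ref{reduce}(i). So the
claim (i) follows from Corollary~\ref{count}.

For arbitrary $\fn$, the module $M$ lies in some standard category by
Proposition~\ref{reduce}. For $X=M$ the inequalities \eqref{gamma} and
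\eqref{main} read
\[
\gamma(j)\le\dim U_jv_M\le\dim A_{cj+j_0}/\gamma(j).
\]
Both bounds have order $j^{d/2}$, which proves (ii).
\end{proof}

For reductive $\fg$ in the situation (F), the claim (ii) is closely related to
the holonomicity theorem of \cite{Pe}.

\section{Blocks for semisimple Lie algebras}\label{s4}

In this section $\fg$ is semisimple with Weyl group $W$. For a character
$\chi$ of the center $Z(\fg)$ of $U$ set $U_\chi=U/U\ker\chi$. We use two
known facts: $U_\chi$ has at most $|W|$ primitive ideals (\cite{Du}), and it
has finite length as a bimodule (\cite{BG}).

\subsection{Extensions and Loewy lengths}\label{s4.1}

\begin{lemma}\label{ext}
For simple modules $S,S'$ in a standard category, the space
$\Ext^1_\fg(S,S')$ is finite dimensional.
\end{lemma}

\begin{proof}
Let $\fa$ stand for $\fn$ or $\fk$, respectively. A simple $\fa$-submodule
$V\subset S$ gives an exact sequence
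$0\to Y\to U\otimes_{U(\fa)}V\to S\to0$ in $\cW^\fg_\fa$. As $U$ is noetherian,
$Y$ is generated by a finite dimensional $\fa$-submodule $V'$. Hence
$\Hom_\fg(Y,S')\subset\Hom_\fa(V',S')$ is finite dimensional. It remains to
consider $\Ext^1_\fg(U\otimes_{U(\fa)}V,S')=\Ext^1_\fa(V,S')$.

For $\fa=\fk$ only the $V$-isotypic component of $S'$ contributes, and it is
finite dimensional. For $\fa=\fn$ let $E$ be the injective hull of $S'$ in
$\cW^\fn_\fn(\lambda)$, which is a Grothendieck category closed under
extensions. Then $E$ and $S'$ have the same socle, so $E$ and $E/S'$ are
artinian by Lemma~\ref{artin}. Thus $\Hom_\fn(V,E/S')$ is finite dimensional,
and it maps onto $\Ext^1_\fn(V,S')$.
\end{proof}

\begin{proposition}\label{loewy}
The $U_\chi$-modules in a standard category $\cS$ have bounded Loewy length.
\end{proposition}

\begin{proof}
For an ideal $J$ of $U_\chi$ let $h(J)$ be the supremum of the Loewy lengths
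of $U_\chi/J$-modules in $\cS$. Assume the contrary, and let $J$ be maximal
such that $h(J)=\infty$. If $J\supset J'J''$, then $h(J)\le h(J')+h(J'')$.
Therefore $J$ is prime.

As $U_\chi/J$ is prime and has finite length as a bimodule, it has a unique
minimal nonzero ideal $J_1/J$, and this ideal is idempotent. Call a simple
module faithful if its annihilator in $U_\chi$ is $J$. All other simple
$U_\chi/J$-modules are annihilated by $J_1$. By idempotency, so is every
$U_\chi/J$-module in $\cS$ without faithful composition factors. Such a module
has Loewy length at most $h:=h(J_1)<\infty$.

Let $X\in\cS$ be a $U_\chi/J$-module, and $X'$ be the sum of all its submodules
with simple faithful top. By Corollary~\ref{count}, each of these submodules has
at most $C$ faithful composition factors. Hence each of them, and also $X'$, has
Loewy length at most $C+(C+1)h$.

If $X'\subset Y'\subset Y\subset X$ and $Y/Y'$ is simple, then a minimal
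submodule of $Y$ not contained in $Y'$ has simple top $Y/Y'$. So $X/X'$ has no
faithful composition factors. Thus $h(J)\le C+(C+2)h$, a contradiction.
\end{proof}

\subsection{Block decomposition of $\cA^\fg_\fn$}\label{s4.2}

As a category of modules of finite length, $\cA^\fg_\fn$ is a direct sum of
indecomposable subcategories, which we call its {\em blocks}.

\begin{theorem}\label{blocks}
Let $\fg$ be semisimple, $\fn$ be any subalgebra, and $\mathfrak B$ be a block
of $\cA^\fg_\fn$ in one of the situations {\rm (F)} and {\rm (W)}.
\begin{enumerate}[(i)]
\item The number of simple objects of $\mathfrak B$ is bounded by a constant
which depends only on $\fg$.
\item The category $\mathfrak B$ is equivalent to the category of finite
dimensional modules over a $\C[[y_1,\dots,y_q]]$-algebra $\Lambda$ which is
finitely generated as a $\C[[y_1,\dots,y_q]]$-module.
\end{enumerate}
\end{theorem}

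\begin{proof}
In the situation (F) choose $\fk$ as in Proposition~\ref{reduce}(ii). Modules
in $\cA^\fg_\fn$ decompose according to generalized central characters. They
also decompose according to the characters $\lambda$ in (W), and according to
the cosets of generalized $\ft$-weights in (F). Hence the simple objects of
$\mathfrak B$ have one central character $\chi$ and lie in one standard category
$\cS$. By Corollary~\ref{count} there are at most $|W|C$ of them. By our choice
of $\fk$, the constant $C$ takes finitely many values for a given $\fg$. This
proves (i).

Consider the following commuting natural endomorphisms $y_1,\dots,y_q$ of the
objects of $\mathfrak B$. We take a set of generators of
$\ker\chi\subset Z(\fg)$. In (F) we add the nilpotent parts of the actions of a
basis of the center of $\fk$; they commute with $\fg$ because this center acts
semisimply on $\fg$. Each $y_i$ is nilpotent on each object. The objects
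annihilated by all $y_i$ are $U_\chi$-modules from $\cS$.

By \cite{Ga}, the category $\mathfrak B$ is equivalent to that of finite
dimensional discrete modules over a basic pseudocompact algebra $\Lambda$. The
$y_i$ give a continuous homomorphism from $R=\C[[y_1,\dots,y_q]]$ to the center
of $\Lambda$. Let $\mathfrak y$ be the maximal ideal of $R$. The pseudocompact
algebra $\Lambda/\mathfrak y\Lambda$ has a finite quiver by (i) and
Lemma~\ref{ext}, and a nilpotent radical by Proposition~\ref{loewy}. Hence it is
finite dimensional. By the topological Nakayama lemma, $\Lambda$ is finitely
generated over $R$.

Finally, every finite dimensional $\Lambda$-module is annihilated by some
$\mathfrak y^m\Lambda$. This ideal is closed and has finite codimension, so the
module is discrete. This proves (ii).
\end{proof}

For symmetric subgroups, the first claim of the next corollary is the theorem
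of Harish-Chandra.

\begin{corollary}\label{gK}
Let $K$ be any connected reductive subgroup of a semisimple complex algebraic
group $G$.
\begin{enumerate}[(i)]
\item The number of simple $(\fg,K)$-modules with finite $K$-multiplicities
and central character $\chi$ is finite, and is bounded independently of $\chi$.
\item The category of all $(\fg,K)$-modules with finite $K$-multiplicities
and central character $\chi$ is equivalent to the category of finite
dimensional modules over a finite dimensional algebra.
\end{enumerate}
\end{corollary}

\begin{proof}
As the center of $G$ is finite, the weights of $K$-modules lie in finitely
many cosets. So (i) follows from Corollary~\ref{count}. Choose a $K$-type in
each of the simple modules from (i). The length of any module in (ii) is at
most the sum of the multiplicities of these types, and hence is finite. Now
(ii) follows from \cite{Ga}, Lemma~\ref{ext} and Proposition~\ref{loewy}, as
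above.
\end{proof}

\section{Simple modules and minimal types}\label{s5}

\subsection{The parameter of a $\fk$-type}\label{s5.1}

Let $\fg$ be semisimple, $\fk$ be a reductive subalgebra, and $\fp=\fk^\perp$
with respect to the Killing form. The weights of $\fg$ span a Euclidean real
form $\ft^*_{\mathbb R}$ of $\ft^*$, and $\re$ denotes the corresponding real
part. Fix positive roots for $\fk$, with half-sum $\rho_\fk$. Consider the
polytope
\[
\Sigma=\sum_\beta\,[0,\tfrac12]\,\beta,
\]
where $\beta$ runs through the weights of $\fp$, with multiplicities. It is
invariant under the Weyl group $W_\fk$. For $x\in\ft^*_{\mathbb R}$ let
$\pi(x)$ be the point of $\Sigma$ nearest to $x$. For a $\fk$-type $V$ with
highest weight $\mu$ set
\[
\nu(V)=x-\pi(x),\qquad\text{where }x=\re\mu+\rho_\fk.
\]
This is modeled on Vogan's parameter (\cite{Vo1}) in Carmona's form (\cite{Ca}).
Polytopes of the same kind appear in \cite{SV}.

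Let $\nu=x-\pi(x)$. Then $(\nu,\sigma-\pi(x))\le0$ for all $\sigma\in\Sigma$.
Taking $\sigma=s_\alpha\pi(x)$ for a root $\alpha$ of $\fk$, we get
\begin{equation}\label{dom}
(\nu,\alpha)(x,\alpha)\ge(\nu,\alpha)^2.
\end{equation}
In particular, $\nu(V)$ is dominant.

Fix a dominant $\nu\in\ft^*_{\mathbb R}$. Let $\fl$ and $\fu$ be the sums of
the weight spaces $\fg_\beta$ with $(\beta,\nu)=0$ and $(\beta,\nu)>0$,
respectively. Put
\[
\fq=\fl\oplus\fu,\quad\fm=\fl\cap\fk,\quad\fu_\fk=\fu\cap\fk,\quad
\fu_\fp=\fu\cap\fp,\quad s=\dim\fu_\fk.
\]
Write $\rho(\fa)$ for half the trace on $\fa$. Then $\rho(\fu)$ is a character
of $\fl$, both $\rho(\fu_\fk)$ and $\rho(\fu_\fp)$ are characters of $\fm$, and
$\rho_\fk=\rho_\fm+\rho(\fu_\fk)$. Let $\Sigma_\fl$ be the polytope defined by
the weights of $\fl\cap\fp$. The function $(\,\cdot\,,\nu)$ attains its maximum
on $\Sigma$ exactly on the face $\rho(\fu_\fp)+\Sigma_\fl$. Hence
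\begin{equation}\label{face}
x-\pi(x)=\nu\iff x\in\nu+\rho(\fu_\fp)+\Sigma_\fl.
\end{equation}

If $\nu(V)=\nu$, let $V^\flat$ be the $\fm$-type with highest weight
$\kappa=\mu+\rho(\fu_\fk)-\rho(\fu_\fp)$. We call the types $V^\flat$
{\em $\nu$-basic}. By \eqref{face} they satisfy
$\re\kappa+\rho_\fm\in\nu+\Sigma_\fl$.

\subsection{The classification}\label{s5.2}

For an $(\fl,\fm)$-module $Z$ regard $Z^\#=Z\otimes\C_{\rho(\fu)}$ as a
$\fq$-module annihilated by $\fu$. Let $\pro_\fq^\fg Z^\#$ be the largest
$(\fg,\fm)$-submodule of $\Hom_{U(\fq)}(U,Z^\#)$. Let $\Gamma$ be the Zuckerman
functor from $(\fg,\fm)$-modules to $(\fg,\fk)$-modules, with derived functors
$\Gamma^j$; see \cite[Chapter~II]{KV} and \cite{PZ}.

\begin{theorem}\label{class}
\begin{enumerate}[(i)]
\item Let $\nu$ be dominant, and $Z$ be a simple $(\fl,\fm)$-module of finite
type which contains a $\nu$-basic type. Then $\Gamma^s(\pro_\fq^\fg Z^\#)$ has
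a unique simple subquotient $L(\nu,Z)$ which contains a type $V$ with
$\nu(V)=\nu$.
\item We have $[L(\nu,Z):V]=[Z:V^\flat]$ whenever $\nu(V)=\nu$. All other types
$V'$ of $L(\nu,Z)$ satisfy $|\nu(V')|>|\nu|$.
\item The modules $L(\nu,Z)$ have finite type. Every simple $(\fg,\fk)$-module
of finite type is isomorphic to $L(\nu,Z)$ for a unique $\nu$ and a unique, up
to isomorphism, $Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\nu$ and a coset $\Xi$ of $\fk$-integral weights. Let $\mathcal C$ be the
category of $(\fg,\fk)$-modules with weights in $\Xi$. Let $\mathcal C_\ge$
consist of those modules all of whose types $V'$ satisfy $|\nu(V')|\ge|\nu|$.
Let $\mathcal C'$ be the category of $(\fl,\fm)$-modules whose weights $\kappa$
lie in $\Xi-\rho(\fu)$ and satisfy $(\re\kappa,\nu)=|\nu|^2$. Define exact
functors on $\mathcal C$ and $\mathcal C'$ by
\[
\mathsf e(M)=\bigoplus_V\Hom_\fk(V,M),\qquad
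\mathsf e(Z)=\bigoplus_V\Hom_\fm(V^\flat,Z),
\]
where $V$ runs through the finitely many types with weights in $\Xi$ and
$\nu(V)=\nu$.

Let $F(M)$ be the component in $\mathcal C'$ of the derived $\fu$-coinvariants
of $M$, twisted by $-\rho(\fu)$ and shifted so that $H_s(\fu,M)$ is in degree
zero. Let $G(Z)=R\Gamma(\pro_\fq^\fg Z^\#)[s]$. The functors $\Gamma$ and $\pro$
are right adjoint to restrictions, and inflation from $\fl$ to $\fq$ is right
adjoint to coinvariants. Hence $(F,G)$ is an adjoint pair between
$D^b(\mathcal C)$ and $D^b(\mathcal C')$.

We use Kostant's theorem (\cite{Ko1}) in the following form. Let $V'$ have
highest weight $\mu'$. Then $H_j(\fu_\fk,V')$ is the multiplicity free sum of
the $\fm$-types whose highest weights $\kappa'$ satisfy
\begin{equation}\label{kostant}
\kappa'+\rho_\fm-\rho(\fu_\fk)=w(\mu'+\rho_\fk)
\end{equation}
for some $w\in W_\fk$ of length $s-j$. The next two lemmas follow the pattern
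of \cite{Vo1}.

\begin{lemma}\label{F}
For $M\in\mathcal C_\ge$ we have $\mathsf eH^n(FM)=0$ if $n\ne0$, and
$\mathsf eH^0(FM)\cong\mathsf e(M)$ naturally in $M$.
\end{lemma}

\begin{proof}
Filter the standard complex of $\fu$ with respect to the subalgebra $\fu_\fk$,
and refine the filtration so that $\fu_\fk$ acts trivially on the layers of
$\bigwedge(\fu/\fu_\fk)$. This is a finite filtration by complexes of
$\fm$-modules. The total homology of its layers in degree $n$ is
\[
\bigoplus_{i+j=n}H_j(\fu_\fk,M)\otimes{\textstyle\bigwedge^i}\fu_\fp.
\]
Let $V^\flat$ have highest weight $\kappa$. Suppose that $(V^\flat)^\#$ occurs
in the summand $(i,j)$ and comes from a type $V'$ of $M$. Then \eqref{kostant}
holds with $\kappa'=\kappa+\rho(\fu)-\delta$, where $\delta$ is a weight of
$\bigwedge^i\fu_\fp$. Thus
\[
w(\mu'+\rho_\fk)=\kappa+\rho_\fm+\rho(\fu_\fp)-\delta.
\]
The real part $x$ of this weight lies in $\nu+\Sigma_\fl+\rho(\fu_\fp)-\delta$.
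This set is contained in $\nu+\Sigma$, since the weights of $\fp$ are symmetric
under change of sign. On the other hand, the distance from $x$ to $\Sigma$ is
$|\nu(V')|\ge|\nu|$. Hence $x-\pi(x)=\nu$, and \eqref{face} gives
$(\delta,\nu)=0$, that is, $i=0$. Now $w(\mu'+\rho_\fk)=\mu+\rho_\fk$, so $w=1$,
$j=s$ and $V'=V$.

Therefore $(V^\flat)^\#$ occurs only in degree $s$, and the natural map
$H_s(\fu_\fk,M)\to H_s(\fu,M)$ identifies its multiplicity space with
$\Hom_\fk(V,M)$.
\end{proof}

\begin{lemma}\label{G}
Let $Z\in\mathcal C'$. Every type $V'$ of $H^n(GZ)$ satisfies
$|\nu(V')|\ge|\nu|$, and equality implies $\nu(V')=\nu$ and $n=0$. Moreover,
$\mathsf eH^0(GZ)\cong\mathsf e(Z)$ naturally in $Z$.
\end{lemma}

\begin{proof}
Let $P=\pro_\fq^\fg Z^\#$. Then
$\Hom_\fk(V',\Gamma^jP)=\Ext^j_{(\fk,\fm)}(V',P)$. The filtration of $U$ by the
spaces $U(\fq)U_iU(\fk)$ gives a decreasing $\fk$-filtration of $P$ with layers
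$\pro_{\fq\cap\fk}^\fk(Z^\#\otimes S^i\fu_\fp)$, $i\ge0$. By comparison of
weights, it induces a finite filtration of the complex
$\Hom_\fm(\bigwedge(\fk/\fm)\otimes V',P)$ which computes these extensions.
Refine it so that $\fu_\fk$ acts trivially on the layers of $S^i\fu_\fp$. By
Shapiro's lemma, the total cohomology of the layers in degree $j$ is
\[
\bigoplus_i\Hom_\fm(H_j(\fu_\fk,V'),Z^\#\otimes S^i\fu_\fp).
\]
If the $i$-th summand is nonzero, then \eqref{kostant} gives
\[
w(\mu'+\rho_\fk)=\kappa+\rho_\fm+\rho(\fu_\fp)+\delta,
\]
where $\kappa$ is the highest weight of a type $E$ of $Z$ and $\delta$ is a
weight of $S^i\fu_\fp$. The real part $x$ of this weight satisfies
\[
(x-\pi(x),\nu)\ge(x-\rho(\fu_\fp),\nu)=|\nu|^2+(\delta,\nu).
\]
Hence $|\nu(V')|=|x-\pi(x)|\ge|\nu|$.

In the case of equality we get $i=0$ and $x-\pi(x)=\nu$. Then $x$ is strictly
dominant: for the roots of $\fm$ this is clear, and for the roots of $\fu_\fk$
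it follows from \eqref{dom}. So $w=1$, $j=s$, $\nu(V')=\nu$ and $E=V'^\flat$.
For such $V'$, the projection of $P$ onto its layer with $i=0$ thus identifies
$\Hom_\fk(V',\Gamma^sP)$ with $\Hom_\fm(V'^\flat,Z)$.
\end{proof}

Let $\mathcal D\subset D^b(\mathcal C)$ consist of complexes with cohomology in
$\mathcal C_\ge$ and with finite dimensional $\mathsf eH^*$. Let
$\mathcal D'\subset D^b(\mathcal C')$ consist of complexes with finite
dimensional $\mathsf eH^*$. By the two lemmas and the hypercohomology spectral
sequences, $F$ and $G$ restrict to functors between $\mathcal D$ and
$\mathcal D'$, and there are natural isomorphisms
$\mathsf eH^nF\cong\mathsf eH^n$ and $\mathsf eH^nG\cong\mathsf eH^n$.

The unit $M\to GFM$ becomes a split monomorphism after applying $F$. Hence it
is injective on $\mathsf eH^*$, and then bijective by comparison of dimensions.
Similarly, the counit $FGZ\to Z$ becomes a split epimorphism after applying $G$,
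and hence is bijective on $\mathsf eH^*$.

Let $\mathcal I$ and $\mathcal I'$ be the sets of isomorphism classes of simple
modules in $\mathcal D$ and $\mathcal D'$ on which $\mathsf e$ is nonzero. By
induction on $\dim\mathsf e$, any module in $\mathcal D$ or $\mathcal D'$ has a
finite filtration whose layers are such simple modules or are annihilated by
$\mathsf e$. Counting the simple layers in cohomology with signs, we assign to
each object a class in $\Z\mathcal I$ or $\Z\mathcal I'$. By the above, $F$ and
$G$ induce mutually inverse homomorphisms between these groups. By the lemmas,
their matrices have nonnegative entries. Hence they come from a bijection
$\mathcal I\cong\mathcal I'$.

A simple $(\fg,\fk)$-module $M$ has finite type as soon as one nonzero isotypic
component $M_V$ is finite dimensional. Indeed, by Hilbert's theorem on
covariants, each isotypic component $U_{[\tau]}$ of the adjoint $\fk$-module $U$
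is a finitely generated right $U^\fk$-module. So $U_{[\tau]}M_V$ is finite
dimensional. Any $M_{V'}$ lies in the sum of these spaces over the types $\tau$
of $V'\otimes V^*$. The same applies to $(\fl,\fm)$-modules. Thus all modules in
$\mathcal I$ and $\mathcal I'$ have finite type.

Each $Z$ as in (i) belongs to $\mathcal I'$ for a unique $\Xi$. So the claims
(i) and (ii) follow from the bijection and from Lemma~\ref{G} and its proof.
Finally, let $M$ be simple of finite type. Its weights lie in one coset, so it
has a type $V$ with minimal $|\nu(V)|$. Then $M\in\mathcal I$ for $\nu=\nu(V)$,
and $M\cong L(\nu,Z)$ for a unique $Z$. By (ii), the module $M$ determines
$\nu$. This proves (iii).
\end{proof}

\begin{remark}
If $\nu$ is not orthogonal to any nonzero weight of $\fg$, then $\fm=\ft$ is
central in $\fl$ and $Z$ is finite dimensional. This is the case of the
fundamental series of \cite{PZ}. At the other extreme, for $\nu=0$ the theorem
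gives no reduction. For symmetric pairs the remaining modules are found in
principal series (\cite{Vo1}). We have no explicit description of them in
general. By Theorem~\ref{finite}, only finitely many have a given central
character and a given coset.
\end{remark}

\section{Further examples}\label{s6}

\subsection{Algebraicity}\label{s6.1}

Neither of the two algebraicity assumptions in Theorem~\ref{finite}(i) can be
removed.

\begin{example}\label{ex1}
Let $\fg=\langle h,x,y\rangle$ with $[h,x]=x$, $[h,y]=\sqrt2\,y$ and $[x,y]=0$.
Then $(\fg,\langle x\rangle)$ is a Whittaker pair. For $t\ne0$ let
$M_t=\C[h]$, where
\[
x\cdot f(h)=f(h-1),\qquad y\cdot f(h)=tf(h-\sqrt2).
\]
The Whittaker vectors are the constants, and they generate $M_t$. Hence $M_t$
is simple and admissible, with $\lambda(x)=1$. The action of $y$ on the
constants recovers $t$. The shifts by the distinct numbers $i+j\sqrt2$ are
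linearly independent over $\C[h]$, so all $M_t$ have zero annihilator.
\end{example}

\begin{example}\label{ex2}
Let $\fg=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ and
$\fn=\langle h_1+\sqrt2\,h_2\rangle$. For $\mu\notin2\Z$ let $D(\mu)$ be the
simple $\mathfrak{sl}_2$-module with trivial central character and
one-dimensional weight spaces indexed by $\mu+2\Z$. On
$D(-\sqrt2\,\mu)\otimes D(\mu)$ the generator of $\fn$ has simple spectrum
$2\Z+2\sqrt2\,\Z$. This gives uncountably many simple modules of finite type in
one $\fn$-block, all with the same annihilator. In agreement with
Theorem~\ref{blocks}, they are distributed over uncountably many blocks of
$\cA^\fg_\fn$.
\end{example}

\subsection{The two notions of admissibility}\label{s6.2}

In both (F) and (W), each simple $\fn$-module occurs finitely often in the
$\fn$-socle of an admissible module. This weaker condition is not sufficient,
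even for simple $\fg$ and algebraic $\fn$.

\begin{example}\label{ex3}
Realize $\fg=\mathfrak{sp}_8$ by quadratic elements of the Weyl algebra
$\mathrm A$ in $x_1,\dots,x_4$. Then $U$ maps onto the even part of $\mathrm A$,
which is a simple algebra. Let $q_1,q_2$ be quadratic forms which define a
smooth elliptic curve $E\subset\mathbb P^3$, and let
$\fn=\langle q_1,q_2,\sum_ix_i\partial_i+2\rangle$.

Pull back a line bundle with connection from $E$ to the punctured cone $Y$ over
$E$, and take the minimal extension to $\C^4$. The result is a simple
$\mathrm A$-module, graded by the integral eigenvalues of the Euler operator.
Its even part $M$ is a simple module in $\cW^\fg_\fn$ and determines the
connection. The common kernel of $q_1$ and $q_2$ in $M$ embeds into the sections
of a $\C^*$-equivariant line bundle on $Y$. As $E$ is projective, this kernel
has finite dimensional graded components. So $\soc_\fn(M)$ has finite
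multiplicities. However, these uncountably many modules have the same
annihilator and lie in one $\fn$-block.
\end{example}

\end{document}
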